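\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\Fb}{\bar F^{-3/4}}
\newcommand{\Tr}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Schr\"odinger--KdV system at the endpoint]{A short proof of
endpoint well-posedness for the Schr\"odinger--Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Wang that the
Schr\"odinger--Korteweg--de Vries system is locally well-posed in
$L^2(\R)\times H^{-3/4}(\R)$. Gardner's substitution with a large parameter
turns the problem into a system that can be solved by contraction in ordinary
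Bourgain spaces. This removes both the endpoint bilinear estimate for KdV and
the rescaling. We recover the whole theorem, including the $\Fb$ regularity of
the long wave, and the only dispersive estimates we quote are classical linear
ones.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the
Schr\"odinger--Korteweg--de Vries system
\begin{equation}\label{SK}
\begin{cases}
i\partial_tu+\partial_x^2u=\alpha uv+\beta|u|^2u,\\
\partial_tv+\partial_x^3v+\frac12\partial_x(v^2)=\gamma\partial_x(|u|^2),\\
(u,v)|_{t=0}=(u_0,v_0),
\end{cases}
\qquad t,x\in\R,
\end{equation}
with $\alpha,\beta,\gamma\in\R$. It couples a complex short wave $u$ to a real
long wave $v$, and it arises in the study of water waves and plasmas.

We begin with what is known for rough data. Local well-posedness was proved in
$L^2\times H^{-1/2}$ by Bekiranov, Ogawa and Ponce \cite{BOP}, and in
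$L^2\times H^{-3/4+}$ by Corcho and Linares \cite{CL}. The endpoint
$L^2\times H^{-3/4}$ is due to Guo and Wang \cite{GW}, and was also obtained by
Wang and Cui \cite{WC}. Larger ranges of Sobolev exponents were covered by Wu
\cite{Wu}, by Correia, Linares and Silva \cite{CLS}, and by Ban, Chen and Zhang
\cite{BCZ}, who use the spaces of \cite{GW} when $v_0\in H^{-3/4}$. For the KdV
equation alone, Christ, Colliander and Tao \cite{CCT} reached $H^{-3/4}$ through
a generalized Miura transform. Guo \cite{G} and Kishimoto \cite{K} later did so
by iteration in specially designed spaces.

We give a new proof of the theorem of Guo and Wang. The function spaces are
defined at the end of this section, and
\[
B_R=\{(u_0,v_0):\ v_0\text{ is real},\
\norm{u_0}_{L^2}+\norm{v_0}_{H^{-3/4}}<R\}.
\]

\begin{theorem}\label{main}
Let $1/2<b<7/12$. For every $R>0$ there are a time $T=T(R)>0$ and a map
$S_T:(u_0,v_0)\mapsto(u,v)$ on $B_R$ with the following properties.

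(a) Existence. The pair $(u,v)$ solves \eqref{SK}, and
\[
u\in X^{0,b}_{\tau=-\xi^2}(T)\subset C([-T,T];L^2),\qquad
v\in\Fb(T)\cap C([-T,T];H^{-3/4}).
\]

(b) Uniqueness. For data in $B_R\cap(H^\infty\times H^\infty)$, the pair $(u,v)$
is the unique solution in $C([-T,T];H^\infty\times H^\infty)$. The map $S_T$ is
the only continuous extension of this classical solution map to $B_R$.

(c) Lipschitz continuity. $S_T$ is Lipschitz from $B_R$ into
$C([-T,T];L^2\times H^{-3/4})$, and also into
$X^{0,b}_{\tau=-\xi^2}(T)\times\Fb(T)$.
\end{theorem}

The function $v$ will be locally square integrable in space-time. All products
in \eqref{SK} are then locally integrable, and the equations hold in the sense
of distributions.

Let us explain the method. The proof in \cite{GW} rests on the bilinear estimate
for $\partial_x(v^2)$ in $\Fb$ from \cite{G}. That estimate requires the sharp
dyadic block estimates of \cite{Tao} and a separate treatment of a logarithmic
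divergence. It also gives no small factor for short times, so the system is
rescaled and the coupling terms are estimated with the scaling parameter present.

Here we never estimate $\partial_x(v^2)$. We make Gardner's substitution
\cite{MGK}
\begin{equation}\label{G}
v=G(w):=\partial_xw+\kappa w-\tfrac16w^2,
\end{equation}
where $\kappa\geq1$ is a constant. If $w$ is smooth, then
\begin{equation}\label{id}
v_t+v_{xxx}+vv_x=\big(\partial_x+\kappa-\tfrac13w\big)
\big(w_t+w_{xxx}+(\kappa w-\tfrac16w^2)w_x\big).
\end{equation}
To check this, put $p=\kappa w-\frac16w^2$ and $q=\kappa-\frac13w$, so that
$v=w_x+p$ and $p_x=qw_x$, and add the identities
\[
v_t+v_{xxx}=(\partial_x+q)(w_t+w_{xxx})-w_xw_{xx},\qquad
vv_x=(\partial_x+q)(pw_x)+w_xw_{xx}.
\]
Because of the coupling, the last factor in \eqref{id} does not vanish. We treat
it as a third unknown $g$. With $A=(\partial_x+\kappa)^{-1}$, this leads to
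\begin{equation}\label{SG}
\begin{cases}
i\partial_tu+\partial_x^2u=\alpha uG(w)+\beta|u|^2u,\\
\partial_tw+\partial_x^3w=g-\partial_x\big(\frac\kappa2w^2-\frac1{18}w^3\big),\\
g=A\big(\gamma\partial_x(|u|^2)+\frac13wg\big).
\end{cases}
\end{equation}
The unknown $w$ lies in $H^{1/4}$, where the quadratic term is easy and the cubic
term needs only H\"older's inequality and linear estimates. The first two
equations gain a power of $T$, and the third gains a negative power of $\kappa$.
We can therefore handle large data by choosing first $\kappa$ large and then $T$
small. The space $\Fb$ is not used in the iteration. We verify afterwards that
$G(w)$ belongs to it.

The idea of passing from $H^{-3/4}$ to $H^{1/4}$ by a transform of Miura type
belongs to \cite{CCT}, which is the closest earlier work in method. Gardner's form
of the transform has been used at low regularity in, for example,
\cite{AMV,KKL}. The estimates of Section 2 and Lemma \ref{nonlin} are known, or
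are simple variants of known ones \cite{BOP,CL,KPV93,KPV96,Tao}; we include their
proofs. Deducing smoothness from translation invariance is a version of the
parameter trick of Angenent \cite{A}. What this paper adds is the reduction of the
coupled problem to \eqref{SG}, with $\kappa$ taking the place of scaling, and
Proposition \ref{prod}, which gives the $\Fb$ bound.

Section 2 derives three bilinear estimates from the Cauchy--Schwarz inequality.
Section 3 bounds the nonlinear terms of \eqref{SG} and \eqref{G}. Section 4
contains the proof of Theorem \ref{main}.

\subsection*{Notations}
Given $b$, we fix $a$ and $\theta$ with
\[
\tfrac5{12}<a<\tfrac12<b<1-a,\qquad\theta=1-a-b>0.
\]
Constants, including those implicit in $\les$ and $\sim$, may depend on
$a,b,\alpha,\beta,\gamma$, but not on $\kappa$, $R$ or $T$. We write
$\jb{\xi}=(1+\xi^2)^{1/2}$, $D=-i\partial_x$ and $H^\infty=\bigcap_sH^s$. The
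space-time Fourier transform of $f$ is $\wh f(\xi,\tau)$. For a real polynomial $h$
let $W_h(t)=e^{ith(D)}$ and
\[
\norm{f}_{X^{s,r}_{\tau=h(\xi)}}
=\norm{\jb\xi^s\jb{\tau-h(\xi)}^r\wh f\,}_{L^2(\R^2)}.
\]
For $h=-\xi^2$ we denote the group and the space by $U(t)$ and $X^{s,r}$, and for
$h=\xi^3$ by $V(t)$ and $Y^{s,r}$. The unknowns $u,w,g$ will lie in
\[
X=X^{0,b},\qquad Y=Y^{1/4,b},\qquad Z=Y^{1/4,0}=L^2_tH^{1/4}_x.
\]
These norms are unchanged when $\wh f$ is replaced by $|\wh f|$. It suffices to
prove multilinear estimates in them for the dense class of functions with
compactly supported Fourier transform.

Take an even $\eta_0\in C^\infty_c([-8/5,8/5])$ with $0\le\eta_0\le1$ and
$\eta_0=1$ on $[-5/4,5/4]$. Put
$\eta_k(\xi)=\eta_0(2^{-k}\xi)-\eta_0(2^{1-k}\xi)$ for $k\ge1$, and
$P_0=\eta_0(D)$. The space $\Fb$ of \cite{G,GW} has the norm
\[
\norm f_{\Fb}^2=\norm{P_0f}_{L^2_xL^\infty_t}^2+\sum_{k\ge1}2^{-3k/2}
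\Big(\sum_{j\ge0}2^{j/2}\norm{\eta_k(\xi)\eta_j(\tau-\xi^3)\wh f\,}_{L^2}\Big)^2.
\]
For any of these spaces $E$, we let $E(T)$ be the space of restrictions to
$|t|\le T$, with the quotient norm. (In \cite{GW} the low frequency part of the
$\Fb(T)$ norm is measured directly on $|t|\le T$. The quotient norm controls that
variant.)

\section{$L^2$ bilinear estimates}

In convolution integrals we always write $\xi=\xi_1+\xi_2$ and
$\tau=\tau_1+\tau_2$. We use the Cauchy--Schwarz argument of Kenig, Ponce and Vega
\cite{KPV96} in the following form.

\begin{lemma}\label{CS}
Let $h_1,h_2$ be real polynomials, and suppose that $m(\xi,\tau,\xi_2)\ge0$
satisfies
\[
I(\xi,\tau):=\int_\R
\frac{m(\xi,\tau,\xi_2)^2\,d\xi_2}{\jb{\tau-h_1(\xi-\xi_2)-h_2(\xi_2)}^{2b}}\les1
\]
for almost all $(\xi,\tau)$. Then
\[
\Big\|\int m\,|\wh f_1(\xi_1,\tau_1)\wh f_2(\xi_2,\tau_2)|\,d\xi_2d\tau_2
\Big\|_{L^2_{\xi,\tau}}
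\les\norm{f_1}_{X^{0,b}_{\tau=h_1(\xi)}}\norm{f_2}_{X^{0,b}_{\tau=h_2(\xi)}}.
\]
\end{lemma}

\begin{proof}
Since $2b>1$ and $\max(|\mu|,|c-\mu|)\ge|c|/2$, we have
$\int\jb\mu^{-2b}\jb{c-\mu}^{-2b}d\mu\les\jb c^{-2b}$. Let
$F_i=\jb{\tau-h_i(\xi)}^{2b}|\wh f_i|^2$. By Cauchy--Schwarz, the square of the
inner integral is $\les I\cdot(F_1*F_2)$. Now integrate in $(\xi,\tau)$.
\end{proof}

\begin{lemma}\label{bil}
The following estimates hold:
\begin{align}
\norm{|D|^{1/2}(u_1\bar u_2)}_{L^2}&\les\norm{u_1}_X\norm{u_2}_X,\label{SS}\\
\norm{uv}_{X^{0,-a}}&\les\norm u_X\norm v_{Y^{-3/4,b}},\label{SA}\\
\norm{|\xi|^{1/4}\jb{\tau-\xi^3/4}^{1/4}\wh{f_1f_2}}_{L^2}
&\les\norm{f_1}_{Y^{0,b}}\norm{f_2}_{Y^{0,b}}.\label{AA}
\end{align}
\end{lemma}

\begin{proof}
In each case we check the hypothesis of Lemma \ref{CS}.

For \eqref{SS}, take $h_1=-\xi^2$, $h_2=\xi^2$, $f_2=\bar u_2$ and
$m=|\xi|^{1/2}$. Then
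$I=\int|\xi|\jb{\tau+\xi^2-2\xi\xi_2}^{-2b}d\xi_2\les1$.

For \eqref{SA}, take $h_1=-\xi^2$, $h_2=\xi^3$, $f_2=\jb D^{-3/4}v$ and
$m=\jb{\xi_2}^{3/4}\jb{\tau+\xi^2}^{-a}$. The numbers $\tau+\xi^2$ and
$\tau+(\xi-\xi_2)^2-\xi_2^3$ differ by $\xi_2(\xi_2^2-\xi_2+2\xi)$. Since $a<b$ and
$\jb{x-y}\les\jb x\jb y$,
\[
I\les\int_\R\frac{\jb{\xi_2}^{3/2}\,d\xi_2}{\jb{\xi_2(\xi_2^2-\xi_2+2\xi)}^{2a}}
\les1+\int_2^\infty\frac{dy}{y^{a-1/4}\,|y+2\xi|^{2a}}.
\]
Here we substituted $y=\xi_2^2-\xi_2\sim\xi_2^2$ on each half-line $\pm\xi_2>2$.
The set $|y+2\xi|\le1$ contributes $O(1)$ because $1/4<a<1/2$. On its complement
the integrand is at most $y^{1/4-3a}+|y+2\xi|^{1/4-3a}$, which contributes $O(1)$
because $a>5/12$.

For \eqref{AA}, take $h_1=h_2=\xi^3$ and $m=|\xi|^{1/4}\jb\lambda^{1/4}$, where
$\lambda=\tau-\xi^3/4$. Then $\tau-\xi_1^3-\xi_2^3=\lambda-y$ with
$y=3\xi(\xi_2-\xi/2)^2$. Changing variables to $y$ on each side of $\xi/2$ gives
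\[
I\les\jb\lambda^{1/2}\int_\R|y|^{-1/2}\jb{\lambda-y}^{-2b}\,dy.
\]
The set $|y|\ge\jb\lambda/2$ contributes $O(1)$. On its complement
$\jb{\lambda-y}\ge\jb\lambda/2$, so the contribution is
$O(\jb\lambda^{1-2b})=O(1)$.
\end{proof}

\section{Estimates for the nonlinear terms}

We quote the Strichartz, local smoothing and maximal function estimates for free
solutions on $\R\times\R$ (see \cite{KPV91,KPV93}):
\begin{gather*}
\norm{U(t)\phi}_{L^4_tL^\infty_x}\les\norm\phi_{L^2},\qquad
\norm{\partial_xV(t)\phi}_{L^\infty_xL^2_t}\les\norm\phi_{L^2},\\
\norm{V(t)\phi}_{L^4_xL^\infty_t}\les\norm{|D|^{1/4}\phi}_{L^2}.
\end{gather*}
In the second one, $\partial_x$ may be replaced by $|D|$, since the Hilbert
transform is unitary on $L^2$. By Fourier inversion, any
$f\in X^{s,b}_{\tau=h(\xi)}$ has the form $\int e^{it\mu}W_h(t)\phi_\mu\,d\mu$, and
$\int\norm{\phi_\mu}_{H^s}d\mu\les\norm f_{X^{s,b}_{\tau=h(\xi)}}$ because
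$b>1/2$. Hence $f$ is bounded and continuous in $t$ with values in $H^s$, and
Minkowski's inequality gives
\begin{align}
\norm u_{L^4_tL^\infty_x}+\norm u_{L^\infty_tL^2_x}&\les\norm u_X,\label{str}\\
\norm{\partial_xf}_{L^\infty_xL^2_t}+\norm{|D|f}_{L^\infty_xL^2_t}
&\les\norm f_{Y^{0,b}},\label{kato}\\
\norm w_{L^4_xL^\infty_t}&\les\norm w_Y.\label{max}
\end{align}
Moreover, the Sobolev embedding $H^{1/4}\subset L^4$ yields
\begin{equation}\label{sob}
Z\subset L^2_tL^4_x,\qquad Y\subset L^r_tL^4_x\quad(2\le r\le\infty).
\end{equation}

The next lemma covers every nonlinear term in \eqref{SG}.

\begin{lemma}\label{nonlin}
Let $u,u_i\in X$, $w,w_i\in Y$ and $g\in Z$ have norm at most $1$. Then
\begin{align}
\norm{u\,\partial_xw}_{X^{0,-a}}+\norm{uw}_{X^{0,-a}}
+\norm{\partial_x(u_1\bar u_2)}_{L^2_tH^{-1/2}_x}&\les1,\label{n1}\\
\norm{u_1\bar u_2u_3}_{L^2}+\norm{uw_1w_2}_{L^2}+\norm{wg}_{L^2}&\les1,\label{n2}\\
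\norm{\partial_x(w_1w_2)}_{Y^{1/4,-a}}&\les1,\label{n3}\\
\norm{\partial_x(w_1w_2w_3)}_Z&\les1.\label{n4}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{n1} is contained in \eqref{SS} and \eqref{SA}. For \eqref{n2},
use \eqref{str}, \eqref{sob} and H\"older's inequality, with the factors placed
respectively in
\[
L^4_tL^\infty_x\cdot L^4_tL^\infty_x\cdot L^\infty_tL^2_x,\qquad
L^4_tL^\infty_x\cdot L^4_tL^4_x\cdot L^\infty_tL^4_x,\qquad
L^\infty_tL^4_x\cdot L^2_tL^4_x.
\]

For the last two bounds we may assume $\wh w_i\ge0$. From
$|\xi|^3\les\jb{\tau-\xi^3}\jb{\tau-\xi^3/4}$ and $a>1/4$ we get
\[
|\xi|\jb{\tau-\xi^3}^{-a}\les|\xi|^{1/4}\jb{\tau-\xi^3/4}^{1/4}.
\]
As $\jb\xi\les\jb{\xi_1}\jb{\xi_2}$, \eqref{n3} follows from \eqref{AA} with
$f_i=\jb D^{1/4}w_i$. Finally, if $\xi=\xi_1+\xi_2+\xi_3$, then
$|\xi|\jb\xi^{1/4}\les\sum_i|\xi_i|\jb{\xi_i}^{1/4}$. By symmetry, \eqref{n4}
reduces to
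\[
\norm{w_1w_2\,|D|\jb D^{1/4}w_3}_{L^2}\le
\norm{w_1}_{L^4_xL^\infty_t}\norm{w_2}_{L^4_xL^\infty_t}
\norm{|D|\jb D^{1/4}w_3}_{L^\infty_xL^2_t}\les1,
\]
which holds by \eqref{kato} and \eqref{max}.
\end{proof}

By \eqref{kato}, $\partial_xw\in L^2_{\rm loc}$ for $w\in Y$. All the products
above are thus pointwise products of functions, and the estimates pass to the
spaces restricted to $|t|\le T$, with constants independent of $T$. The same is
true of the next result, which is needed only for the assertions about $\Fb$ in
Theorem \ref{main}.

\begin{proposition}\label{prod}
We have $\norm f_{\Fb}\les\norm f_{Y^{-3/4,b}}$ and
$\norm{w_1w_2}_{\Fb}\les\norm{w_1}_Y\norm{w_2}_Y$.
\end{proposition}

\begin{proof}
In the first estimate, the terms with $k\ge1$ are handled by Cauchy--Schwarz in
$j$. Also $\norm{P_0f}_{L^2_xL^\infty_t}\les\norm{P_0f}_{L^2_xH^b_t}
\les\norm f_{Y^{-3/4,b}}$, because $\jb\tau\sim\jb{\tau-\xi^3}$ for $|\xi|\le2$.

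Consider the second estimate. Since $P_0$ has an integrable kernel, \eqref{max}
gives
\[
\norm{P_0(w_1w_2)}_{L^2_xL^\infty_t}\les
\norm{w_1}_{L^4_xL^\infty_t}\norm{w_2}_{L^4_xL^\infty_t}
\les\norm{w_1}_Y\norm{w_2}_Y.
\]
For the terms with $k\ge1$ we may assume $\wh w_i\ge0$. Put $\sigma=\tau-\xi^3$
and $\sigma_i=\tau_i-\xi_i^3$, so that
$\sigma=\sigma_1+\sigma_2-3\xi\xi_1\xi_2$. Write $\wh w_1*\wh w_2=H+H'$, where $H$
is the integral over the region $|\sigma|\ge2\jb{\sigma_1}+2\jb{\sigma_2}$.

Outside this region $\jb\sigma^b\les\jb{\sigma_1}^b+\jb{\sigma_2}^b$. The bound
for $wg$ in \eqref{n2}, with $\wh g=\jb{\sigma_i}^b\wh w_i$, therefore gives
$\norm{\jb\sigma^bH'}_{L^2}\les\norm{w_1}_Y\norm{w_2}_Y$. So $H'$ is covered by
the first estimate.

Inside the region we have $|\sigma|\ge4$ and
\begin{equation}\label{res}
\tfrac12|\sigma|\le3|\xi\xi_1\xi_2|\le\tfrac32|\sigma|.
\end{equation}
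Hence \eqref{AA}, applied to $f_i=|D|^{1/4}w_i$, shows that
\begin{equation}\label{H}
\norm{\jb\sigma^{1/4}\jb{\tau-\xi^3/4}^{1/4}H}_{L^2}
\les\norm{w_1}_Y\norm{w_2}_Y.
\end{equation}
Let $c_{k,j}=2^{j/2}\norm{\eta_k(\xi)\eta_j(\sigma)H}_{L^2}$. Summing a geometric
series, we find
\[
2^{-3k/4}\sum_{j\le3k+10}c_{k,j}\les\norm{\eta_k(\xi)\jb\sigma^{1/4}H}_{L^2},
\]
and the $\ell^2_k$ norm of the right side is controlled by \eqref{H}.

If $j>3k+10$, then $|\sigma|\ge2^7|\xi|^3$ on the support of
$\eta_k(\xi)\eta_j(\sigma)$, so $\jb{\tau-\xi^3/4}\sim2^j$ there. Moreover,
\eqref{res} gives $|\xi_1\xi_2|\ge16\xi^2$ and $|\xi_1\xi_2|\sim2^{j-k}$. As
$\xi_1+\xi_2=\xi$, it follows that $|\xi_1|\sim|\xi_2|\sim2^{(j-k)/2}$. Let
$w_i^{(j-k)}$ be the part of $w_i$ with spatial frequency in this range. For fixed
$k$ the ranges have bounded overlap as $j$ varies. Applying \eqref{H} to these
parts, and then Cauchy--Schwarz, we obtain
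\[
\sum_{j>3k+10}c_{k,j}\les\sum_{j>3k+10}\norm{w_1^{(j-k)}}_Y\norm{w_2^{(j-k)}}_Y
\les\norm{w_1}_Y\norm{w_2}_Y.
\]
This suffices, since the weight $2^{-3k/4}$ is square summable.
\end{proof}

\section{Proof of the main theorem}

We need the standard estimate for the inhomogeneous linear equation, in the form
given by Ginibre, Tsutsumi and Velo \cite[Section 2]{GTV}. For $s\in\R$ and
$0<T\le1$,
\begin{equation}\label{lin}
\begin{aligned}
\norm{W_h(t)\phi}_{X^{s,b}_{\tau=h(\xi)}(T)}&\les\norm\phi_{H^s},\\
\Big\|\int_0^tW_h(t-t')F(t')\,dt'\Big\|_{X^{s,b}_{\tau=h(\xi)}(T)}
&\les T^\theta\norm F_{X^{s,-a}_{\tau=h(\xi)}(T)}.
\end{aligned}
\end{equation}
The contraction principle will be used twice, in the following form.

\begin{lemma}\label{fix}
Let $N$ be a continuous polynomial map of a real Banach space into itself, with
$N(0)=0$ and $\norm{N'(z)}\le1/2$ for $\norm z\le2\rho$. If $\norm\ell<\rho$, the
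equation $z=\ell+N(z)$ has exactly one solution with $\norm z\le2\rho$. The map
$\ell\mapsto z$ is $2$-Lipschitz and $C^\infty$, and it commutes with every linear
isometry that commutes with $N$.
\end{lemma}

\begin{proof}
The map $z\mapsto\ell+N(z)$ sends the closed ball of radius $2\rho$ into its
interior and contracts distances by the factor $1/2$. This gives existence,
uniqueness and the Lipschitz bound. Smoothness follows from the inverse function
theorem, as $\mathrm{Id}-N'(z)$ is invertible. The last claim follows from
uniqueness.
\end{proof}

We now prove Theorem \ref{main}. We may assume $R\ge1$. The functions $v,w,g$ are
real throughout, and $\Tr_y$ denotes translation by $y$ in the variable $x$. The
operator $A$ preserves real functions. Since
$|i\xi+\kappa|\ge\max(\kappa,\jb\xi)$, it satisfies
\begin{equation}\label{A}
\norm{A\phi}_{H^{1/4}}\le\norm\phi_{H^{-3/4}},\qquad
\norm{A\phi}_{H^{1/4}}\le\kappa^{-1/4}\norm\phi_{H^{-1/2}}.
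\end{equation}

\medskip\noindent\emph{Step 1. Inverting $G$.}
The equation $G(w_0)=v_0$ is equivalent to $w_0=Av_0+\frac16A(w_0^2)$. By \eqref{A}
and $H^{1/4}\subset L^4$,
\[
\norm{A(\phi_1\phi_2)}_{H^{1/4}}
\les\kappa^{-1/4}\norm{\phi_1}_{H^{1/4}}\norm{\phi_2}_{H^{1/4}}.
\]
If $\kappa^{-1/4}R$ is small enough, Lemma \ref{fix} applies in $H^{1/4}$ with
$\rho=R$. It gives a $2$-Lipschitz, $C^\infty$ map
\[
\Gamma:\{v_0:\norm{v_0}_{H^{-3/4}}<R\}\to H^{1/4}
\]
that commutes with translations and satisfies $G(\Gamma(v_0))=v_0$ and
$\Gamma(0)=0$.

\medskip\noindent\emph{Step 2. The contraction.}
Let $E_T=X(T)\times Y(T)\times Z(T)$, regarded as a real Banach space. For
$z=(u,w,g)$, the integral form of \eqref{SG} with data $(u_0,\Gamma(v_0))$ is
$z=\ell+N(z)$, where $\ell=(U(t)u_0,V(t)\Gamma(v_0),0)$ and $N$ has the components
\begin{align*}
N_1(z)&=-i\int_0^tU(t-t')\big[\alpha uG(w)+\beta|u|^2u\big](t')\,dt',\\
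N_2(z)&=\int_0^tV(t-t')
\big[g-\partial_x(\tfrac\kappa2w^2-\tfrac1{18}w^3)\big](t')\,dt',\\
N_3(z)&=A\big(\gamma\partial_x(|u|^2)+\tfrac13wg\big).
\end{align*}
By \eqref{lin}, there is a constant $C_0$ such that
$\norm\ell_{E_T}<\rho:=C_0R$ for all data in $B_R$ and all $T\le1$. We combine
Lemma \ref{nonlin} with \eqref{lin}, \eqref{A} and the inclusions
$L^2\subset X^{0,-a}$ and $Z\subset Y^{1/4,-a}$. This shows that $N$ is a
continuous cubic polynomial on $E_T$ with $N(0)=0$, and that
\[
\norm{N'(z)}\les\kappa R^2T^\theta+\kappa^{-1/4}R
\qquad\text{for }\norm z_{E_T}\le2\rho.
\]
Take $\kappa=C_1R^4$ with $C_1$ large, and then $T^\theta=c_1R^{-6}$ with $c_1$
small. Step 1 is then valid, and Lemma \ref{fix} applies in $E_{T'}$ for every
$0<T'\le T$. In $E_T$ we obtain a fixed point $z=(u,w,g)$. The map
$(u_0,v_0)\mapsto z$ is Lipschitz and $C^\infty$ on $B_R$, and it commutes with
translations. Define
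\[
S_T(u_0,v_0)=(u,v),\qquad v=G(w).
\]
Then $(u,v)|_{t=0}=(u_0,v_0)$. The map $G$ is a continuous quadratic polynomial
from $Y(T)$ into $C([-T,T];H^{-3/4})$, and also into $\Fb(T)$ by Proposition
\ref{prod}. It is therefore Lipschitz on bounded sets. This proves (c) and the
regularity stated in (a).

\medskip\noindent\emph{Step 3. The pair $(u,v)$ solves \eqref{SK}.}
Suppose first that the data are in $H^\infty\times H^\infty$. Then
$y\mapsto\Tr_y(u_0,v_0)$ is a $C^\infty$ curve in $B_R$. By Step 2,
$y\mapsto\Tr_yz$ is a $C^\infty$ curve in $E_T$. Differentiating at $y=0$ shows
that $\partial_x^nz\in E_T$ for every $n$. Thus $u$, $w$ and $v$ lie in
$C([-T,T];H^\infty)$. By \eqref{SG}, so do $g$, $\partial_tu$ and $\partial_tw$.
The identity \eqref{id} now gives
\[
v_t+v_{xxx}+vv_x=(\partial_x+\kappa-\tfrac13w)g=\gamma\partial_x(|u|^2),
\]
so $(u,v)$ is a classical solution of \eqref{SK}.

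General data in $B_R$ are limits of $H^\infty$ data in $B_R$. The corresponding
solutions satisfy $u_n\to u$ in $X(T)$ and $w_n\to w$ in $Y(T)$. By \eqref{kato}
and \eqref{sob}, $v_n\to v$ in $L^2_{\rm loc}([-T,T]\times\R)$. Also $u_n\to u$
and, by \eqref{n2}, $|u_n|^2u_n\to|u|^2u$ in $L^2([-T,T]\times\R)$. Every product
in \eqref{SK} therefore converges in $L^1_{\rm loc}$, and $(u,v)$ is a solution.
This completes the proof of (a).

\medskip\noindent\emph{Step 4. Uniqueness.}
Let $(u,v)$ now be any solution of \eqref{SK} near $t=0$ that is continuous with
values in $H^\infty\times H^\infty$ and has data in $B_R$. By the equations, it is
$C^\infty$ in $t$ with values in every $H^n\times H^n$. For small $|t|$ we have
$\norm{v(t)}_{H^{-3/4}}<R$, and we set $w(t)=\Gamma(v(t))$. The map
$(t,y)\mapsto\Tr_yw(t)=\Gamma(\Tr_yv(t))$ is $C^\infty$ into $H^{1/4}$, so $w$ is
also $C^\infty$ in $t$ with values in every $H^n$.

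Define $g$ by the second equation of \eqref{SG}. The third equation then holds by
\eqref{id}, and the first holds because $G(w)=v$. Hence $z=(u,w,g)$ satisfies
$z=\ell+N(z)$. The right sides of \eqref{SG} are bounded in $H^1$ near $t=0$, so
\eqref{lin} gives $\norm{z-\ell}_{E_{T'}}\to0$ as $T'\to0$. For small $T'$ we thus
have $\norm z_{E_{T'}}\le2\rho$, and $z$ is the unique fixed point of Step 2.

Since $R$ is arbitrary and \eqref{SK} is autonomous, two solutions in
$C([-T,T];H^\infty\times H^\infty)$ that agree at an interior time agree near that
time. By continuity and connectedness they agree on $[-T,T]$. Together with Step
3, this identifies $S_T$ on $H^\infty$ data with the classical solution map. Such
data are dense in $B_R$ and $S_T$ is continuous, so (b) follows. \qed

\end{document}
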